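\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=3.1cm,bottom=3.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Bound states of a Kirchhoff type equation]
{A short proof of the existence and multiplicity of bound states
for a Kirchhoff type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Luo and Zhang showed that the equation
$$
-\Big(a+b\int_{\R^3}|\nabla u|^2\Big)\Delta u+V(x)u=f(u),\quad x\in\R^3,
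$$
has a least energy solution, and infinitely many bound states when $f$ is odd,
for a class of bounded potentials without symmetry and of continuous
nonlinearities that includes $|u|^{p-2}u$ for every $p\in(2,6)$. We give a short
self-contained proof of both theorems under the same hypotheses. A direct decay
estimate replaces the global compactness lemma and the Moser iteration. The
minimax levels are bounded from below by applying the Borsuk--Ulam theorem to an
explicit odd map.
\end{abstract}

\maketitle
\begin{center}
\begin{minipage}{12cm}
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns bound states, that is, weak solutions in $H^1(\R^3)$, of
\begin{equation}\label{K}\tag{K}
-\Big(a+b\int_{\R^3}|\nabla u|^2\Big)\Delta u+V(x)u=f(u),\quad x\in\R^3,
\end{equation}
where $a,b>0$. The nonlocal coefficient comes from Kirchhoff's model of a
vibrating string \cite{Kirchhoff}, in which the tension increases with the total
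elongation.

\subsection{Overview and motivation}
For $b=0$ and a power nonlinearity, Cerami, Devillanova and Solimini \cite{CDS}
found infinitely many solutions without any symmetry of $V$. They solved the
equation on large balls and used a local Pohozaev identity to show that no part
of the approximate solutions escapes to infinity. Quasilinear versions of their
theorem are due to Liu and Wang \cite{LW} and to Liu and Zhao \cite{LZ}.

For $b>0$ the energy contains a quartic term, and when $f(u)=|u|^{p-2}u$ with
$p<4$ the usual bound on Palais--Smale sequences is lost. Li and Ye \cite{LY}
obtained ground states for $3<p<6$. For the autonomous equation, infinitely many
radial solutions were found by Lu \cite{Lu}. Liu, Luo and Zhang \cite{LLZ}
treated the whole range $2<p<6$ with a potential that is neither radial nor
coercive.

\subsection{The problem}
The proof in \cite{LLZ}, the only one we know, has several layers. The equation
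is perturbed by a coercive potential and by a power higher than four. Sequences
of approximate solutions are split into profiles by a global compactness lemma.
Moser iteration gives decay away from the profiles, and the cones of \cite{CDS}
are used to exclude those that escape. Finally the minimax levels are compared
with the Ljusternik--Schnirelmann levels of a second functional. We ask:
\begin{center}
\emph{Can these results be proved without a profile decomposition,\\
pointwise decay estimates or a second critical point theory?}
\end{center}
We show that they can.

\subsection{The results}
Write $F(t)=\int_0^tf(s)\,ds$ and $\partial_rV=\frac{x}{|x|}\cdot\nabla V$. The
hypotheses are those of \cite{LLZ}. For $f\in C(\R,\R)$ they read:
\begin{itemize}
\item[($f_1$)] $f(t)/t\to0$ as $t\to0$;
\item[($f_2$)] $f(t)=O(|t|^{p-1})$ as $|t|\to\infty$, for some $p\in(2,6)$;
\item[($f_3$)] $0<\mu F(t)\le tf(t)$ for all $t\ne0$, for some $\mu>2$.
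\end{itemize}
For $V\in C^1(\R^3,\R)$ they read:
\begin{itemize}
\item[($V_1$)] $0<V_0\le V\le V_1$ in $\R^3$, for some constants $V_0,V_1$;
\item[($V_2$)] $e^{\alpha|x|}\partial_rV(x)\to+\infty$ as $|x|\to\infty$, for
every $\alpha>0$;
\item[($V_3$)] $|\nabla V(x)|\le\bar c\,\partial_rV(x)$ whenever $|x|\ge\bar c$,
for some $\bar c>1$;
\item[($V_4$)] $0\le x\cdot\nabla V\le\frac{\mu-2}{\mu}V$ in $\R^3$.
\end{itemize}

\begin{remark}
The further requirement $x\cdot\nabla V\in L^\infty\cup L^2$ made in \cite{LLZ}
follows from $(V_1)$ and $(V_4)$. A nonradial example is
$V(x)=V_1-(1+x_1^2+2x_2^2+3x_3^2)^{-1}$ with $V_1$ large.
\end{remark}

The energy of $u\in H^1(\R^3)$ is
$$
I(u)=\frac12\int_{\R^3}\big(a|\nabla u|^2+Vu^2\big)
+\frac b4\Big(\int_{\R^3}|\nabla u|^2\Big)^2-\int_{\R^3}F(u).
$$
We prove the two main theorems of \cite{LLZ}.

\begin{theorem}\label{thm:ground}
Under $(V_1)$--$(V_4)$ and $(f_1)$--$(f_3)$, the energy $I$ attains its minimum
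over the nontrivial solutions of \eqref{K} in $H^1(\R^3)$.
\end{theorem}

\begin{theorem}\label{thm:many}
Assume $(V_1)$--$(V_4)$ and $(f_1)$--$(f_3)$, and let $f$ be odd. Then \eqref{K}
has a sequence of solutions $u_j\in H^1(\R^3)$ with $I(u_j)\to+\infty$.
\end{theorem}

The proof rests on three observations.

First, we cap the coefficient $a+b\int|\nabla u|^2$ at a height $\tau$ and work
on balls, where the Palais--Smale condition then follows from ($f_3$) in the usual
way. The minimax levels are $O(\tau^{3/2})$, whereas a solution on $\R^3$ that
reaches the cap has energy at least of order $\tau^2$. So a high cap is never
reached.

Second, around any distant point $y$ there is a spherical shell, of width
proportional to $|y|$, on which a given solution is small in $L^6$. One test
function shows that the solution is exponentially small in the middle of this
shell. The local Pohozaev identity then makes it exponentially small near $y$.
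This gives uniform decay, and hence compactness.

Third, a function of given norm has a large mean value on only a bounded number
of cubes of a fixed grid. Finitely many moments detect whether there is any such
cube, wherever it lies. With the Borsuk--Ulam theorem, this gives arbitrarily
large lower bounds for the minimax levels, uniformly in the ball and in $\tau$.

\begin{remark}
Several ingredients are borrowed. The exhaustion by balls and the way
$(V_2)$, $(V_3)$ enter a local Pohozaev identity come from \cite{CDS}. The linear
combination of identities in Lemma \ref{lem:energy} is the one used in
\cite{LLZ}. Truncations of the Kirchhoff term appear in \cite{ACM,ADP}, where
they are removed under smallness conditions, and the dilation in Lemma
\ref{lem:upper} is that of Azzollini \cite{Az}. The weighted test function is
Agmon's \cite{Agmon}, and the pigeonhole choice of a shell is akin to the safe
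regions of Devillanova and Solimini \cite{DS}. Detecting a sparse vector by its
moments is the classical idea behind Prony's method. Lemma \ref{lem:odd} is a
nonlinear relative of the finite strict singularity of noncompact Sobolev
embeddings, for which see \cite{LM}.
\end{remark}

\begin{remark}
In the arXiv version of \cite{LLZ}, the divergence of the levels is deduced from
the Palais--Smale condition for a semilinear comparison functional on
$H^1(\R^3)$. That condition fails at the energy of a solution of the limit
equation translated to infinity. The argument of Section \ref{sec:mult} needs no
such condition.
\end{remark}

Integrals without a domain are over $\R^3$, $\|\cdot\|_q$ is the norm of
$L^q(\R^3)$, and $C$ is a positive constant that may change from line to line.
Section \ref{sec:prel} collects standard tools. Theorem \ref{thm:ground} is proved
in Section \ref{sec:exist} and Theorem \ref{thm:many} in Section \ref{sec:mult}.

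\section{Preliminary results}\label{sec:prel}

We give $H=H^1(\R^3)$ the equivalent norm
$\|u\|^2=\int(a|\nabla u|^2+Vu^2)$. For $0<R\le\infty$ let $B_R=B_R(0)$, with
$B_\infty=\R^3$. Extending by zero, we regard $H_R=H^1_0(B_R)$ as a subspace of
$H=H_\infty$. By ($f_1$)--($f_3$), for every $\eps>0$,
\begin{equation}\label{eq:growth}
0\le F(t)\le tf(t)\le\eps t^2+C_\eps|t|^q\qquad(q=p\text{ or }q=6).
\end{equation}
Also $F(t)/|t|^\mu$ is nondecreasing in $|t|$ on each half-line, so
\begin{equation}\label{eq:below}
F(t)\ge c_0(|t|^\mu-t^2),\qquad c_0=\min\{F(1),F(-1)\}>0.
\end{equation}

For a constant $A>0$, consider the local problem
\begin{equation}\label{eq:local}
-A\Delta u+Vu=f(u)\ \text{ in }B_R,\qquad u\in H_R.
\end{equation}
Its weak solutions satisfy the following classical identity of Pohozaev type
(cf.\ \cite{PS}).

\begin{lemma}\label{lem:poho}
Let $u$ solve \eqref{eq:local} and put
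$\mathcal L=\frac A2|\nabla u|^2+\frac12Vu^2-F(u)$. For every
$X\in C^1_c(\R^3,\R^3)$,
\begin{equation}\label{eq:poho}
\frac12\int(X\cdot\nabla V)u^2
+\frac A2\int_{\partial B_R}|\nabla u|^2\,X\cdot\frac{x}{|x|}
=\int\Big(A\sum_{i,j}\partial_iX_j\,\partial_iu\,\partial_ju-\mathcal L\dv X\Big),
\end{equation}
where the boundary term is absent if $R=\infty$.
\end{lemma}

\begin{proof}
Since $p<6$, the usual $L^q$ bootstrap shows that $u$ is of class $W^{2,q}$ on
bounded parts of $B_R$ for all $q<\infty$, and so is $C^1$ up to the boundary.
By the equation, the field $Z=\mathcal LX-A(X\cdot\nabla u)\nabla u$ satisfies
$$
\dv Z=\mathcal L\dv X-A\sum_{i,j}\partial_iX_j\,\partial_iu\,\partial_ju
+\frac12(X\cdot\nabla V)u^2 .
$$
On $\partial B_R$ we have $u=0$ and $\nabla u$ is parallel to the outer normal
$\nu$, so $Z\cdot\nu=-\frac A2|\nabla u|^2X\cdot\nu$. Now apply the divergence
theorem.
\end{proof}

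We use two textbook results from critical point theory. The first is the minimax
principle given by the deformation lemma \cite[Theorem A.4]{Rab}. The second is
the Borsuk--Ulam theorem, in the form found in \cite[Chapter 7]{Rab}.

\begin{lemma}\label{lem:minimax}
Let $Y$ be a Hilbert space and let $\Phi\in C^1(Y,\R)$ satisfy the Palais--Smale
condition. Let $D_0\subset D\subset Y$ be compact, and let $\Gamma$ be the set of
continuous maps $\gamma:D\to Y$ equal to the identity on $D_0$. If
$$
c:=\inf_{\gamma\in\Gamma}\max_{v\in D}\Phi(\gamma(v))>\max_{D_0}\Phi,
$$
then $c$ is a critical value of $\Phi$. If $\Phi$ is even and $D,D_0$ are
symmetric, the same holds with $\Gamma$ restricted to odd maps.
\end{lemma}

\begin{lemma}\label{lem:BU}
Let $U$ be a bounded symmetric open neighbourhood of $0$ in a normed space of
dimension $m+1$. Then every odd continuous map $\partial U\to\R^m$ has a zero.
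\end{lemma}

\section{Existence}\label{sec:exist}

\subsection{The truncated problem}
For $\tau>a$ and $s\ge0$ put $M(s)=\min\{a+bs,\tau\}$ and
$G(s)=\int_0^sM(t)\,dt$. Define $I_\tau\in C^1(H,\R)$ by
$$
I_\tau(u)=\frac12G\big(\|\nabla u\|_2^2\big)+\frac12\int Vu^2-\int F(u).
$$
A critical point of $I_\tau|_{H_R}$ solves \eqref{eq:local} with
$A=M(\|\nabla u\|_2^2)\in[a,\tau]$. Moreover,
\begin{equation}\label{eq:same}
I_\tau(u)=I(u)\ \text{ and }\ I_\tau'(u)=I'(u)\qquad\text{if }\
a+b\|\nabla u\|_2^2\le\tau .
\end{equation}
Since $a\le M\le\tau$ and $sM(s)-G(s)=\frac b2\min\{s,\frac{\tau-a}{b}\}^2$, we
have
\begin{equation}\label{eq:G}
as\le G(s)\le\tau s,\qquad G(s)\ge\frac12sM(s),\qquad
G(s)\ge sM(s)-\frac{\tau^2}{2b}.
\end{equation}

The first two lemmas are the upper and lower energy bounds that will remove the
truncation.

\begin{lemma}\label{lem:upper}
Let $E$ be a finite dimensional subspace of $C_c^\infty(\R^3)$, and put
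$E_\tau=\{v(\cdot/\sqrt\tau):v\in E\}$. Then $I_\tau(u)\to-\infty$ as
$\|u\|\to\infty$ in $E_\tau$, and $I_\tau\le C_E\tau^{3/2}$ on $E_\tau$ with
$C_E$ independent of $\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:G} and \eqref{eq:below},
$$
I_\tau\big(v(\cdot/\sqrt\tau)\big)\le\tau^{3/2}
\Big(\frac12\|\nabla v\|_2^2+\Big(\frac{V_1}2+c_0\Big)\|v\|_2^2
-c_0\|v\|_\mu^\mu\Big).
$$
As $\mu>2$ and all norms on $E$ are equivalent, the bracket is bounded above on
$E$ and tends to $-\infty$ at infinity.
\end{proof}

\begin{lemma}\label{lem:energy}
If $u$ is a critical point of $I_\tau$ on $H$ and $s=\|\nabla u\|_2^2$, then
$I_\tau(u)\ge\frac{\mu-2}{8\mu}\,sM(s)$.
\end{lemma}

\begin{proof}
Let $A=M(s)$. In \eqref{eq:poho} take $X=\chi(x/n)x$, where $\chi\in C^1_c(\R^3)$
equals $1$ near $0$, and let $n\to\infty$. The derivatives of $X$ are bounded
uniformly in $n$, and $x\cdot\nabla V$ is bounded. Dominated convergence gives the
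first of the relations
$$
3\int F(u)=\frac12As+\frac12\int(3V+x\cdot\nabla V)u^2,\qquad
\int F(u)\le\frac1\mu\Big(As+\int Vu^2\Big).
$$
The second follows from ($f_3$) and $I_\tau'(u)u=0$. Adding them and using
$2G(s)\ge As$, we get
$$
4I_\tau(u)\ge\frac{\mu-2}{2\mu}As
+\frac12\int\Big(\frac{\mu-2}{\mu}V-x\cdot\nabla V\Big)u^2 .
$$
The last integral is nonnegative by ($V_4$).
\end{proof}

The next estimate is the source of compactness.

\begin{lemma}\label{lem:decay}
Given $\tau>a$ and $\Lambda>0$, there are $C,\delta,L>0$ with the following
property. If $u$ solves \eqref{eq:local} for some $R\in(0,\infty]$ and
$A\in[a,\tau]$, and $\|u\|\le\Lambda$, then
$$
\int_{B_1(y)}u^2\le Ce^{-\delta|y|}\qquad\text{for all }|y|\ge L.
$$
\end{lemma}

\begin{proof}
All constants below are independent of $u$, $R$, $A$ and $y$.

\emph{Step 1: choice of a shell.} Put $\theta=1/(4\bar c)$ and
$\ell=\theta|y|/(2N+1)$, where the integer $N$ will be fixed in a moment. The
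shells
$$
\Sigma_k=\{x:(2k-1)\ell<|x-y|<(2k+1)\ell\},\qquad k=1,\dots,N,
$$
are disjoint and lie in $B_{\theta|y|}(y)$. By Sobolev's inequality, one of them,
$\Sigma=\Sigma_k$, satisfies $\int_\Sigma u^6\le C\Lambda^6/N$. Let $\phi$ be a
Lipschitz function vanishing outside $\Sigma$. By \eqref{eq:growth} and the
inequalities of H\"older and Sobolev,
\begin{equation}\label{eq:small}
\int f(u)u\phi^2\le\frac{V_0}4\|\phi u\|_2^2
+C\|u\|_{L^6(\Sigma)}^4\|\phi u\|_6^2\le\frac12\|\phi u\|^2,
\end{equation}
once $N$ is fixed large enough in terms of $\Lambda$. From now on $|y|$ is so
large that $\ell\ge1$; in particular $|y|\ge4\bar c$.

\emph{Step 2: decay inside the shell.} Put
$$
d(x)=\dist(x,\R^3\setminus\Sigma),\qquad \kappa=\sqrt{V_0/(8\tau)},\qquad
\phi=e^{\kappa d}-1 .
$$
Then $A|\nabla\phi|^2\le\tau\kappa^2(\phi+1)^2\le\frac{V_0}4(\phi^2+1)$. We test
\eqref{eq:local} with $\phi^2u\in H_R$. Using
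$\nabla u\cdot\nabla(\phi^2u)=|\nabla(\phi u)|^2-u^2|\nabla\phi|^2$, $A\ge a$ and
\eqref{eq:small}, we find
$$
\|\phi u\|^2\le\int f(u)u\phi^2+A\int u^2|\nabla\phi|^2
\le\frac34\|\phi u\|^2+\frac14\|u\|^2 .
$$
Thus $\|\phi u\|\le\Lambda$ and $\|e^{\kappa d}u\|\le2\Lambda$. Since
$|\nabla d|\le1$, this and Sobolev's inequality give
$\int e^{2\kappa d}(|\nabla u|^2+u^2+u^6)\le C$. On the middle part
$\Sigma'=\{x:(2k-\frac12)\ell\le|x-y|\le(2k+\frac12)\ell\}$ of $\Sigma$ we have
$d\ge\ell/2$. Therefore
\begin{equation}\label{eq:shell}
\int_{\Sigma'}\big(|\nabla u|^2+u^2+u^6\big)\le Ce^{-\kappa\ell}
=Ce^{-2\delta|y|},\qquad\delta:=\frac{\kappa\theta}{4N+2}.
\end{equation}

\emph{Step 3: decay at the centre.} Let $\omega=y/|y|$. For
$x\in B_{\theta|y|}(y)$ we have $|x|\ge\bar c$ and
$\big|\frac x{|x|}-\omega\big|\le\frac{2|x-y|}{|y|}\le\frac1{2\bar c}$. Hence, by
($V_3$),
\begin{equation}\label{eq:sign}
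\omega\cdot x>0,\qquad
\omega\cdot\nabla V\ge\partial_rV-\frac{|\nabla V|}{2\bar c}
\ge\frac12\partial_rV\ge0\qquad\text{in }B_{\theta|y|}(y).
\end{equation}
Choose $\eta\in C^1_c(\R^3,[0,1])$ with $|\nabla\eta|\le2$, equal to $1$ for
$|x-y|\le(2k-\frac12)\ell$ and to $0$ for $|x-y|\ge(2k+\frac12)\ell$. Apply
\eqref{eq:poho} with $X=\eta\omega$. By \eqref{eq:sign}, both integrands on the
left are nonnegative, and $\eta=1$ on $B_1(y)$. The integrand on the right
vanishes outside $\Sigma'$ and is at most $C(|\nabla u|^2+u^2+u^6)$. So
\eqref{eq:shell} gives
$$
\int_{B_1(y)}(\partial_rV)\,u^2\le Ce^{-2\delta|y|}.
$$
By ($V_2$), $\partial_rV\ge e^{-\delta|y|}$ on $B_1(y)$ when $|y|$ is large, and
the lemma follows.
\end{proof}

\begin{lemma}\label{lem:compact}
Fix $\tau>a$, and let $\{u_n\}\subset H$ be such that $I_\tau(u_n)$ is bounded.
Suppose that either
\begin{itemize}
\item[(i)] $R<\infty$ and $\{u_n\}$ is a Palais--Smale sequence of
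$I_\tau|_{H_R}$, or
\item[(ii)] $R=\infty$ and $u_n$ is a critical point of $I_\tau|_{H_{R_n}}$, where
$R_n\in(0,\infty]$ and $R_n\to\infty$.
\end{itemize}
Then a subsequence converges in $H$ to a critical point of $I_\tau|_{H_R}$.
\end{lemma}

\begin{proof}
In both cases $|I_\tau'(u_n)u_n|\le o(1)\|u_n\|$, and $I_\tau'(u_n)\varphi\to0$
for every $\varphi\in C_c^\infty(B_R)$. By ($f_3$) and \eqref{eq:G},
$$
I_\tau(u_n)-\frac1\mu I_\tau'(u_n)u_n
\ge\Big(\frac12-\frac1\mu\Big)\|u_n\|^2-\frac{\tau^2}{4b},
$$
so $\{u_n\}$ is bounded. Along a subsequence, $u_n\rightharpoonup u$ in $H_R$ and
$A_n:=M(\|\nabla u_n\|_2^2)\to A\in[a,\tau]$.

In case (ii), integrating the estimate of Lemma \ref{lem:decay} in $y$ shows that
$\sup_n\int_{|x|>r}u_n^2\to0$ as $r\to\infty$. In both cases, then, Rellich's
theorem gives $u_n\to u$ in $L^2(\R^3)$, and by interpolation in $L^p(\R^3)$. By
\eqref{eq:growth}, $u$ solves \eqref{eq:local} and
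$$
A_n\|\nabla u_n\|_2^2=\int\big(f(u_n)u_n-Vu_n^2\big)+o(1)
\longrightarrow\int\big(f(u)u-Vu^2\big)=A\|\nabla u\|_2^2 .
$$
Hence $u_n\to u$ in $H$ and $A=M(\|\nabla u\|_2^2)$.
\end{proof}

We can now pass from the truncated problem on balls to \eqref{K}.

\begin{proposition}\label{prop:pass}
Let $\beta,C_*>0$. Suppose that, for each $\tau>a$, the functional
$I_\tau|_{H_R}$ has a critical value in $[\beta,C_*\tau^{3/2}]$ for all
sufficiently large finite $R$. Then \eqref{K} has a solution $u\in H$ with
$I(u)\ge\beta$.
\end{proposition}

\begin{proof}
Fix $\tau$ so large that
$\frac{\mu-2}{8\mu}\cdot\frac{\tau(\tau-a)}{b}>C_*\tau^{3/2}$. Letting
$R\to\infty$, we obtain from Lemma \ref{lem:compact}(ii) a critical point $u$ of
$I_\tau$ on $H$ with $\beta\le I_\tau(u)\le C_*\tau^{3/2}$. Put
$s=\|\nabla u\|_2^2$. If $a+bs\ge\tau$, then $sM(s)\ge\tau(\tau-a)/b$, and Lemma
\ref{lem:energy} contradicts the choice of $\tau$. So $a+bs<\tau$, and
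\eqref{eq:same} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ground}}
By \eqref{eq:growth} and Sobolev's inequality, there is $\rho>0$ such that
\begin{equation}\label{eq:rho}
\int F(u)\le\int f(u)u\le\frac14\|u\|^2\qquad\text{for }\|u\|\le\rho .
\end{equation}
Since $G(s)\ge as$, it follows that $I_\tau(u)\ge\rho^2/4$ when $\|u\|=\rho$.

Fix a one-dimensional space $E\subset C_c^\infty(\R^3)$. Given $\tau$, Lemma
\ref{lem:upper} provides $v\in E_\tau$ with $\|v\|>\rho$ and $I_\tau(v)\le0$. For
every large finite $R$ we have $v\in H_R$, and $I_\tau|_{H_R}$ satisfies the
Palais--Smale condition by Lemma \ref{lem:compact}(i). Lemma \ref{lem:minimax},
with $D=\{tv:0\le t\le1\}$ and $D_0=\{0,v\}$, gives a critical value in
$[\rho^2/4,C_E\tau^{3/2}]$. By Proposition \ref{prop:pass}, the set $\mathcal S$
of nontrivial solutions of \eqref{K} is not empty.

Every $u\in\mathcal S$ satisfies $\|u\|^2\le\int f(u)u$, so $\|u\|>\rho$ by
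\eqref{eq:rho}. Also, by \eqref{eq:same} and Lemma \ref{lem:energy} with
$\tau\ge a+b\|\nabla u\|_2^2$, we have
$I(u)\ge\frac{\mu-2}{8\mu}a\|\nabla u\|_2^2$. Thus $\inf_{\mathcal S}I\ge0$, and
$\|\nabla u_n\|_2$ is bounded along a minimizing sequence
$\{u_n\}\subset\mathcal S$. For one large $\tau$, therefore, every $u_n$ is a
critical point of $I_\tau$ with $I_\tau(u_n)=I(u_n)$. By Lemma
\ref{lem:compact}(ii) with $R_n=\infty$, a subsequence converges in $H$. Its limit
$u$ satisfies $\|u\|\ge\rho$, $I'(u)=0$ and $I(u)=\inf_{\mathcal S}I$. \qed

\section{Multiplicity}\label{sec:mult}

In the preceding proof the radius $\rho$ had to be small. The next lemma allows
any radius, at the price of finitely many odd constraints.

\begin{lemma}\label{lem:odd}
For every $\rho>0$ there are an integer $m\ge1$ and an odd continuous map
$h:H\to\R^m$ such that
$$
\|u\|=\rho,\quad h(u)=0\qquad\Longrightarrow\qquad\int F(u)\le\frac{\rho^2}4 .
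$$
\end{lemma}

\begin{proof}
Tile $\R^3$ by cubes $Q_1,Q_2,\dots$ of side $\eps$. Let $\bar u_i$ be the mean
of $u$ on $Q_i$, and let $\bar u$ be the function equal to $\bar u_i$ on $Q_i$.
The inequalities of Jensen and Poincar\'e give
$$
\|\bar u\|_2\le\|u\|_2,\qquad\|\bar u\|_6\le\|u\|_6,\qquad
\|u-\bar u\|_2\le C\eps\|\nabla u\|_2 .
$$
Suppose that $\|u\|=\rho$ and $|\bar u_i|\le\eps$ for all $i$. Interpolating, with
$\frac1p=\frac\sigma2+\frac{1-\sigma}6$ and $\sigma\in(0,1)$, we obtain
$$
\|u\|_p\le\|u-\bar u\|_p+\|\bar u\|_p
\le C\eps^\sigma\rho+C\eps^{1-2/p}\rho^{2/p}.
$$
By \eqref{eq:growth}, $\int F(u)\le\rho^2/8+C\|u\|_p^p$. We can therefore fix
$\eps$, depending on $\rho$, so that $\int F(u)\le\rho^2/4$ for all such $u$.

Now take an integer $m\ge\rho^2/(V_0\eps^5)$, put
$g(t)=\operatorname{sgn}(t)\max\{|t|-\eps,0\}$, and define
$$
h(u)=\sum_{i=1}^\infty g(\bar u_i)\,(1,i,i^2,\dots,i^{m-1})\in\R^m .
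$$
We have
\begin{equation}\label{eq:count}
\eps^3\sum_i\bar u_i^2=\|\bar u\|_2^2\le\|u\|^2/V_0 ,
\end{equation}
so $u\mapsto(\bar u_i)$ is a bounded linear map from $H$ to $\ell^2$. Hence each
point of $H$ has a neighbourhood on which all but finitely many terms of the
series vanish identically. Thus $h$ is well defined, continuous and odd.

Let $\|u\|=\rho$ and $h(u)=0$. By \eqref{eq:count}, at most $m$ of the numbers
$g(\bar u_i)$ are nonzero. Any $m$ of the vectors $(1,i,\dots,i^{m-1})$ are
linearly independent, since they form a Vandermonde matrix. So $g(\bar u_i)=0$,
that is $|\bar u_i|\le\eps$, for every $i$. By the choice of $\eps$, we conclude
that $\int F(u)\le\rho^2/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}
Since $f$ is odd, $I_\tau$ is even. Let $\rho>0$ be arbitrary, take $m$ and $h$
from Lemma \ref{lem:odd}, and fix a subspace $E\subset C_c^\infty(\R^3)$ of
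dimension $m+1$. Given $\tau>a$, Lemma \ref{lem:upper} provides a closed ball $D$
in $E_\tau$, centred at $0$ and of radius greater than $\rho$, such that
$I_\tau\le0$ on its boundary sphere $D_0$. Let $R<\infty$ be so large that
$E_\tau\subset H_R$. Let $\Gamma$ be the set of odd continuous maps
$\gamma:D\to H_R$ equal to the identity on $D_0$, and put
$$
c=\inf_{\gamma\in\Gamma}\max_{v\in D}I_\tau(\gamma(v)).
$$
The identity map belongs to $\Gamma$, so $c\le C_E\tau^{3/2}$.

For $\gamma\in\Gamma$, the set $U=\{v\in D:\|\gamma(v)\|<\rho\}$ contains $0$ and
does not meet $D_0$. It is thus a bounded symmetric open neighbourhood of $0$ in
$E_\tau$, and $\|\gamma(v)\|=\rho$ on $\partial U$. By Lemma \ref{lem:BU}, there
is $v\in\partial U$ with $h(\gamma(v))=0$. For this $v$, Lemma \ref{lem:odd} and
$G(s)\ge as$ give
$$
I_\tau(\gamma(v))\ge\frac{\rho^2}2-\int F(\gamma(v))\ge\frac{\rho^2}4 .
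$$
Hence $c\in[\rho^2/4,C_E\tau^{3/2}]$. By Lemmas \ref{lem:compact}(i) and
\ref{lem:minimax}, $c$ is a critical value of $I_\tau|_{H_R}$. Proposition
\ref{prop:pass} now yields a solution $u$ of \eqref{K} with $I(u)\ge\rho^2/4$.
Since $\rho$ was arbitrary, the theorem follows. \qed

\end{document}
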